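\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Radicality of CI ideals with hidden variables]{Radicality and decomposition of conditional independence ideals with hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection axiom with hidden variables gives an ideal $J$ generated by $s$-minors and $t$-minors of the slices of a $d\times k\times\ell$ tensor. Clarke, Mohammadi and Rauh decomposed $\sqrt J$ for $s=2$ and $t=\ell$. For $s=2$ and $t\ge\ell-1$ we prove that $J$ itself is radical, and we give its prime components. This range is sharp: if $k\ge5$ and $3\le t\le\ell-2$, then $J$ is not radical over any field. We also prove radicality for $k=2$, and we list the irreducible components for $s=2$, $t=\ell-2$ and for all $s\ge3$ when $t=\ell=d$.
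\end{abstract}

\maketitle

\section{Introduction}

Conditional independence (CI) statements with hidden variables impose rank conditions on a table of observed probabilities. The varieties defined by these conditions have been decomposed in several cases. Much less is known about the ideals. We ask when the minors generate a radical ideal, so that a decomposition of the variety gives a primary decomposition of the ideal.

\subsection{Structure of the paper}
Section~\ref{sec:ideals} defines the ideals and Section~\ref{sec:earlier} reviews earlier work. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:further} describes the cases that remain open.

\subsection{Ideals of CI statements}\label{sec:ideals}
Let $X,Y_1,Y_2$ be observed random variables with $d,k,\ell$ states, and let $H_1,H_2$ be hidden variables with $s-1$ and $t-1$ states. We assume throughout that
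\[
2\le s\le\min(k,d),\qquad 2\le t\le\min(\ell,d).
\]
Let $K$ be a field, let $P=(p_{x,(i,j)})$ be a matrix of indeterminates with rows indexed by $[d]$ and columns indexed by $[k]\times[\ell]$, and put $R=K[P]$. Write
\[
R_i=\{i\}\times[\ell],\qquad C_j=[k]\times\{j\},\qquad C_T=[k]\times T\quad(T\subseteq[\ell]).
\]
For a matrix $M$, we denote by $M_B$ the submatrix with column set $B$, and by $\I_m(M)$ the ideal of $m$-minors. Following \cite{CMR}, the statements $X\perp\!\!\!\perp Y_1\mid\{Y_2,H_1\}$ and $X\perp\!\!\!\perp Y_2\mid\{Y_1,H_2\}$ define the ideal
\[
J=J_\Lambda+\sum_{i=1}^k\I_t(P_{R_i}),\qquad\text{where } J_\Lambda=\sum_{j=1}^\ell\I_s(P_{C_j}).
\]

\subsection{Earlier work}\label{sec:earlier}
For $s=t=2$, Fink \cite{Fink} proved that $J$ is radical and found its minimal primes. Clarke, Mohammadi and Rauh \cite{CMR} decomposed $\sqrt J$ for $s=2$ and $k\le t=\ell\le d$. They proposed $t<\ell$ and $s>2$ as the next cases.

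For $s=2$, the case $t=3$ is studied in \cite{CMM,CGMM}, and the case $k=2$, $t=d$ in \cite{ADF}. Alexandersson, Alexandr, Liwski, Mohammadi and Semnani \cite{AAL} reduce the decomposition of $V(J)$ for $s=2$ to a problem on $\ell$ vectors. They solve that problem explicitly when $k=2$ or $t=\ell$. For $s\ge3$, Liwski \cite{Liw} treats $s=t=d$, with an explicit answer when $d=3$. Pfister and Steenpass \cite{PS} computed the primary decomposition for the $3\times4$ grid with $s=t=d=3$.

Apart from Fink's theorem and individual computations, these results concern $\sqrt J$. We know of no earlier general result on whether $J=\sqrt J$.

\section{Main results}\label{sec:main}

\begin{Theorem}\label{thm:radical}
Let $s=2$ and let $K$ be any field.
\begin{enumerate}
\item The ideal $J$ is radical if $t\ge\ell-1$, or $k=2$, or $t=2$.
\item The ideal $J$ is not radical if $k\ge5$ and $3\le t\le\ell-2$, or if $k=4$ and $4\le t\le\ell-2$.
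\end{enumerate}
In particular, for $k\ge5$, the ideal $J$ is radical if and only if $t\in\{2,\ell-1,\ell\}$.
\end{Theorem}

The case $t=2$ is Fink's theorem. For $k=2$, part~(1) turns the decomposition of $V(J)$ in \cite[Theorem~C]{AAL} into a primary decomposition of $J$. We next describe the components for $t\ge\ell-1$.

\begin{Definition}
A \emph{pattern} is a tuple $F=(F_1,\dots,F_k)$ of non-empty subsets of $[\ell]$ with $|F_i|\le\ell-t+1$ and $\bigcap_iF_i=\emptyset$. It is \emph{free} if $|F_i|=\ell-t+1$ for all $i$. We write $S(F)$ for the union of those $F_i$ that have one element.

For $t\ge\ell-1$, let $\LL$ consist of the free patterns and, if $t=\ell-1$, the non-free patterns for which $T=[\ell]\setminus S(F)$ has at least two elements and contains every two-element $F_i$. Put $I_0=J_\Lambda+\I_t(P)$. For $F\in\LL$ put
\[
I_F=J_\Lambda+\la p_{x,(i,j)}: x\in[d],\ i\in[k],\ j\in F_i\ra+
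\begin{cases}0&\text{if $F$ is free},\\ \I_{|T|}(P_{C_T})&\text{otherwise.}\end{cases}
\]
\end{Definition}

\begin{Theorem}\label{thm:decomp}
Let $s=2$ and $t\ge\ell-1$. The ideals $I_0$ and $I_F$ are prime, and
\[
J=I_0\cap\bigcap_{F\in\LL}I_F
\]
is the minimal primary decomposition of $J$.
\end{Theorem}

For $t=\ell$ this is the main theorem of \cite{CMR} with $J$ in place of $\sqrt J$.

\begin{Corollary}\label{cor:count}
For $s=2$ and $t=\ell-1$, the number of prime components of $J$ is
\[
1-\ell+\binom\ell2-\ell(\ell-1)^k+\sum_{m=0}^{\ell-2}\binom\ell m\sum_{r=0}^m(-1)^{m-r}\binom mr\left(r+\binom{\ell-m}2\right)^k .
\]
\end{Corollary}

\begin{Example}
Let $k=s=2$, $\ell=4$ and $t=d=3$. There are $6$, $24$ and $12$ patterns in $\LL$ with $|S(F)|=0$, $1$ and $2$, respectively. Together with $I_0$ they give the $43$ components computed with {\tt Singular} in \cite[Section~4]{CMR}.
\end{Example}

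For $t=\ell-2$ the ideal need not be radical, but its components can still be listed. Let $K$ be algebraically closed, and let $Z$ be an irreducible set of $d\times\ell$ matrices $v=(v_1,\dots,v_\ell)$. We denote by $V(F,Z)$ the closure of the set of matrices with columns $a_{ij}v_j$, where $v\in Z$, $a_{ij}\in K$, and $a_{ij}=0$ for $j\in F_i$.

\begin{Theorem}\label{thm:two}
Let $s=2$, $t=\ell-2$, and let $K$ be algebraically closed. Consider the patterns $F$ in which no $F_i$ with two or three elements meets $S=S(F)$. Let $G$ be the graph on $[\ell]\setminus S$ whose edges are the two-element $F_i$, and let $T$ be its set of isolated vertices. The irreducible components of $V(J)$ are $V(I_0)$ and the following pairwise distinct varieties $V(F,Z)$.
\begin{enumerate}
\item[(a)] $F$ is free, and $Z$ is the set of all matrices.
\item[(b)] $F$ is not free, $S=\emptyset$, $d>t$, $|T|\ge2$, and every three-element $F_i$ has at least two elements in $T$. Here $Z=\{v:\rank v_T<|T|\}$.
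\item[(c)] $F$ is not free, and:
\begin{enumerate}
\item[(i)] no three-element $F_i$ has two elements in one connected component of $G$;
\item[(ii)] $G$ has at least three components, or it has two and $T=\emptyset$;
\item[(iii)] if $S=\emptyset$ and $d>t$, then at least two components of $G$ contain an edge.
\end{enumerate}
Here $Z$ consists of the matrices of rank $t$ whose kernel is the row space of a $2\times\ell$ matrix that is zero on $S$ and has rank at most one on each component of $G$.
\end{enumerate}
\end{Theorem}

Our last result allows the hidden variable $H_1$ to have any number of states. Put
\[
\kappa(m)=\big((s-2)m+1\big)(\ell-m+1),\qquad V_T=\{P\in V(J_\Lambda):\rank P_{C_T}<|T|\}.
\]

\begin{Theorem}\label{thm:s}
Let $s\ge3$, $t=\ell=d$, and let $K$ be algebraically closed.
\begin{enumerate}
\item The irreducible components of $V(J)$ are the varieties $V_T$ with $|T|\ge s$ and $\kappa(|T|)\le k$, and exactly one further variety $V_0$. Their codimensions in $V(J_\Lambda)$ are $\kappa(|T|)$ and $k$, respectively.
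\item The ideal $J$ is prime if and only if $k\le(s-2)\ell$. If $k=(s-2)\ell+1$, then $J$ is the intersection of two primes. In both cases $R/J$ is Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

\begin{Example}
For $s=t=\ell=d=3$, the ideal is prime if $k=3$ and is an intersection of two primes if $k=4$. Up to exchanging $Y_1$ and $Y_2$, these are the two computer calculations with $s=3$ reported in \cite[Section~4]{CMR} and \cite{PS}.
\end{Example}

\section{Proofs of main results}\label{sec:proofs}

We assume $s=2$ until the proof of Theorem~\ref{thm:s}. Let $v=(v_{x,j})$ be a $d\times\ell$ matrix of indeterminates, and grade $K[v]$ by $\mathbb N^\ell$ according to the columns. For a tuple $E=(E_1,\dots,E_k)$ of subsets of $[\ell]$, put
\[
Q_E=\sum_i\I_t(v_{E_i})\subseteq K[v].
\]
The map $\varphi\colon R\to K[v,a]$, $p_{x,(i,j)}\mapsto a_{ij}v_{x,j}$, is a tensor product of Segre maps. Its kernel is $J_\Lambda$, and its image is the $\mathbb N^{k\times\ell}$-graded ring
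\[
\varphi(R)=\bigoplus_{\alpha}a^\alpha K[v]_{c(\alpha)},\qquad c(\alpha)_j=\sum_i\alpha_{ij}.
\]
Let $E(\alpha)_i=\{j:\alpha_{ij}>0\}$.

\begin{Lemma}\label{lem:graded}
For all $\alpha$, $m$ and $T\subseteq[\ell]$,
\[
\varphi(J)_\alpha=a^\alpha\,(Q_{E(\alpha)})_{c(\alpha)},\qquad
\varphi\big(\I_m(P_{C_T})\big)_\alpha=a^\alpha\,\I_m(v_T)_{c(\alpha)} .
\]
\end{Lemma}

\begin{proof}
A minor of $P$ with two columns in the same $C_j$ maps to zero. The minor with rows $A$ and columns $(i_j,j)$, $j\in B$, maps to $[A|B]\prod_{j\in B}a_{i_jj}$, where $[A|B]$ is the corresponding minor of $v$. This element has non-zero multiples of degree $\alpha$ only if $\alpha_{i_jj}>0$ for all $j\in B$. In that case its multiples of degree $\alpha$ form the space $a^\alpha\la[A|B]\ra_{c(\alpha)}$.

For the generators of $J$ all $i_j$ equal one index $i$, and the condition reads $B\subseteq E(\alpha)_i$. For $\I_m(P_{C_T})$ the $i_j$ are arbitrary. They can be chosen suitably whenever $c(\alpha)_j>0$ for all $j\in B$, and otherwise $\la[A|B]\ra_{c(\alpha)}=0$.
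\end{proof}

\begin{Lemma}\label{lem:criterion}
\begin{enumerate}
\item If every $Q_E$ is radical, then $J$ is radical.
\item Let $v'$ be the top left $d'\times\ell'$ submatrix of $v$, and let $u$ be the product of the entries in its top row. Suppose that $\bigcup_iE_i=[\ell']$, and let $Q'_E=\sum_i\I_t(v'_{E_i})$. If $(K[v']/Q'_E)[u^{-1}]$ is not reduced, then $J$ is not radical.
\end{enumerate}
\end{Lemma}

\begin{proof}
The radical of a multigraded ideal is multigraded, and $E(n\alpha)=E(\alpha)$ for $n\ge1$. So by Lemma~\ref{lem:graded}, for $f\in K[v]_{c(\alpha)}$ the element $a^\alpha f$ lies in $\sqrt{\varphi(J)}$ if and only if $f\in\sqrt{Q_{E(\alpha)}}$. This proves~(1).

For (2), choose a homogeneous $f\in\sqrt{Q'_E}$ with $u^nf\notin Q'_E$ for all $n$. Setting the variables outside $v'$ to zero shows that $Q_E\cap K[v']=Q'_E$. Hence $u^kf\in\sqrt{Q_E}\setminus Q_E$. The degree of $u^kf$ is at least $k$ in the first $\ell'$ columns and zero in the others, so it equals $c(\alpha)$ for some $\alpha$ with $E(\alpha)=E$. Then $a^\alpha u^kf$ lies in $\sqrt{\varphi(J)}$ but not in $\varphi(J)$.
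\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:radical}(1)]
By Lemma~\ref{lem:criterion}(1), it suffices to show that every $Q_E$ is radical.

\textbf{Case 1.} $t\ge\ell-1$. The ideals $0$ and $\I_t(v)$ are prime. If $Q_E$ is neither of these, then $t=\ell-1$, no $E_i$ equals $[\ell]$, and the set
\[
S=\{j: E_i=[\ell]\setminus\{j\}\text{ for some }i\}
\]
is non-empty. Then $Q_E$ is generated by the $t$-minors whose column set contains $T=[\ell]\setminus S$. Expansion along a column in $S$ shows that $Q_E$ also contains all $(t+1)$-minors.

Renumber the columns so that $T=\{1,\dots,|T|\}$. Order the minors by setting
\[
[a_1\dots a_m|b_1\dots b_m]\le[a'_1\dots a'_n|b'_1\dots b'_n]
\]
if $m\ge n$ and $a_i\le a_i'$, $b_i\le b_i'$ for all $i\le n$. The above generators and the $(t+1)$-minors form a down-set of this poset. The ring $K[v]$ is a graded algebra with straightening law on the poset of minors. Its quotient by the ideal generated by a down-set is again such an algebra, and such algebras over a field are reduced \cite[(4.11), (5.1), (5.7)]{BV}. So $Q_E$ is radical.

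\textbf{Case 2.} $k=2$. List the columns in the order $E_1\setminus E_2$, $E_1\cap E_2$, $E_2\setminus E_1$, followed by the rest. Then $E_1$ and $E_2$ are intervals. By Seccia \cite[Theorem~2.1, Corollary~2.4]{Sec}, the generating minors of a sum of determinantal ideals on intervals of columns of a generic matrix form a Gr\"obner basis for a diagonal term order. Thus $Q_E$ has a squarefree initial ideal and is radical.

\textbf{Case 3.} $t=2$. Here $Q_E$ is generated by the $2$-minors on the edges of a graph. It is a generalized binomial edge ideal, and these are radical \cite{Rauh}.
\end{proof}

The proof of part (2) uses two configurations of five points. The first reflects Gauss's quadratic equation for the area of a pentagon in terms of the areas of its five vertex triangles.

\begin{Lemma}\label{lem:pentagon}
Let $t=d=3$ and $\ell=5$, let $E_i=\{i,i+1,i+2\}$ for $i\in\mathbb Z/5$, and put $u=\prod_jv_{1,j}$. Then $(K[v]/Q_E)[u^{-1}]$ is not reduced.
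\end{Lemma}

\begin{proof}
Put $w_j=(v_{2,j},v_{3,j})/v_{1,j}$, $e_j=w_{j+1}-w_j$ and $\la ij\ra=\det(e_i,e_j)$. The minor on $E_i$ is a unit times $\la i,i+1\ra$. So our ring is a Laurent polynomial ring over $(K[e_1,\dots,e_4]/Q)[w_1]$, where $e_5=-e_1-e_2-e_3-e_4$ and $Q$ is generated by
\[
\la12\ra,\quad\la23\ra,\quad\la34\ra,\quad
\la45\ra=\la14\ra+\la24\ra+\la34\ra,\quad
\la51\ra=\la12\ra+\la13\ra+\la14\ra.
\]
Modulo $Q$ we have $\la13\ra\equiv-\la14\ra\equiv\la24\ra$. Hence the Pl\"ucker relation gives
\[
\la13\ra^2\equiv\la13\ra\la24\ra=\la12\ra\la34\ra+\la14\ra\la23\ra\equiv0 .
\]
The six quadrics $\la ij\ra$ with $i<j\le4$ are linearly independent. Consider the linear functional on their span with value $1$ on $\la13\ra$ and $\la24\ra$, value $-1$ on $\la14\ra$, and value $0$ on the other three. It vanishes on all five generators of $Q$, so $\la13\ra\notin Q$.
\end{proof}

Conca and Welker \cite{CW} found by computer a non-radical Lov\'asz--Saks--Schrijver ideal on a subgraph of $K_{5,4}$ with twelve edges. Our second configuration is a determinantal counterpart of their example.

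\begin{Lemma}\label{lem:square}
Let $y,n_1,\dots,n_4$ be the columns of a generic $3\times5$ matrix. The ideal $Q$ generated by $\det(y,n_i,n_{i+1})$, $i\in\mathbb Z/4$, is not radical.
\end{Lemma}

\begin{proof}
Write $\la\cdot,\cdot\ra$ for the $2$-minor on the first two rows, and put
\[
f=\det(y,n_1,n_3)\,\la n_2,n_4\ra .
\]
Consider a zero of $Q$ over $\overline K$ at which $y,n_1,n_3$ are independent. There $n_2$ and $n_4$ lie in $\operatorname{span}(y,n_1)\cap\operatorname{span}(y,n_3)=\overline Ky$, so $f$ vanishes. Thus $f\in\sqrt Q$.

Suppose that $f=\sum_ig_i\det(y,n_i,n_{i+1})$. We take homogeneous parts with respect to each column and to the third row. So we may assume that $g_i$ is bilinear in $n_{i+2}$ and $n_{i+3}$ and involves only the first two rows. Substituting $n_2=(0,0,1)^{\mathsf T}$ kills $f$, $g_3$ and $g_4$, and leaves
\[
g_1\la y,n_1\ra=g_2\la y,n_3\ra .
\]
The irreducible polynomial $\la y,n_3\ra$ must divide $g_1$, which does not involve $y$. Hence $g_1=g_2=0$. In the same way, substituting $n_4=(0,0,1)^{\mathsf T}$ gives $g_3=g_4=0$. So $f=0$, a contradiction.
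\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:radical}(2)]
We may always pad a tuple $E$ with empty sets. For $t=3$ the claim therefore follows from Lemmas~\ref{lem:criterion}(2) and~\ref{lem:pentagon}.

For $t\ge4$ we form cones. Suppose that $Q=\sum_i\I_m(w_{E_i})$ is not radical, where $w$ is a generic matrix. Let $\hat v$ be a generic matrix with one more row and one more column, both indexed by $0$. Put
\[
\hat Q=\sum_i\I_{m+1}(\hat v_{E_i\cup\{0\}}),\qquad u=\prod_j\hat v_{0,j}.
\]
After inverting $u$, divide each column by its top entry, subtract column $0$ from the others, and clear column $0$ by row operations. These operations preserve each summand of $\hat Q$. They turn $\hat v$ into a block diagonal matrix with blocks $1$ and $(\hat v_{x,j}/\hat v_{0,j}-\hat v_{x,0}/\hat v_{0,0})_{x,j\ge1}$. Identifying the second block with $w$, we obtain
\[
(K[\hat v]/\hat Q)[u^{-1}]\cong(K[w]/Q)[\hat v_{0,j}^{\pm1},\ \hat v_{x,0}: j\ge0,\ x\ge1].
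\]
This ring is not reduced. In particular $\hat Q$ is not radical, so the construction can be repeated.

Apply it $t-3\ge1$ times to the ideal of Lemma~\ref{lem:square}. We obtain four subsets covering the columns of a $t\times(t+2)$ matrix that satisfy the hypothesis of Lemma~\ref{lem:criterion}(2). Since $k\ge4$, $d\ge t$ and $\ell\ge t+2$, the ideal $J$ is not radical.
\end{proof}

We turn to the components, and let $K$ be algebraically closed. For a tuple $F$ of subsets of $[\ell]$ with $\bigcap_iF_i=\emptyset$, put $E_i=[\ell]\setminus F_i$. Let $\Gamma_F$ be the set of matrices $v\in K^{d\times\ell}$ without zero columns for which every $E_i$ is a flat of rank $t-1$ of the column matroid. The next lemma is the reduction of \cite[Theorem~A]{AAL}. We include a proof because we need it in every characteristic.

\begin{Lemma}\label{lem:components}
As $F$ runs over these tuples and $Z$ runs over the irreducible components of $\Gamma_F$, the varieties $V(F,Z)$ are distinct and are the irreducible components of $V(J)$.
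\end{Lemma}

\begin{proof}
Each $V(F,Z)$ is irreducible and lies in $V(J)$. Let $P\in V(J)$, and write its columns as $a_{ij}v_j$ with all $v_j\ne0$. For the indices $j$ with $P_{C_j}=0$, choose all $v_j$ equal, and in the column space of $P_{R_1}$ if that space is non-zero. Add these indices to the first of the sets $\{j:a_{ij}\ne0\}$. The resulting $k$ sets cover $[\ell]$ and have rank at most $t-1$.

If $\rank v\ge t-1$, enlarge each set to a flat of rank $t-1$. Otherwise $v$ lies in the closure of $\Gamma_{(\emptyset,\dots,\emptyset)}$. In both cases $P$ lies in some $V(F,Z)$.

Now choose $v\in Z$ outside the other components of $\Gamma_F$, and choose $a_{ij}\ne0$ exactly for $j\in E_i$. Suppose that the corresponding point lies in $V(F',Z')$. Then $E_i\subseteq E'_i$ for all $i$. On the open part of $V(J_\Lambda)$ where no $P_{C_j}$ vanishes, $P\mapsto([v_1],\dots,[v_\ell])\in(\mathbb P^{d-1})^\ell$ is a morphism. Since $Z'$ is stable under scaling columns, it follows that $v\in\overline{Z'}$. Hence $\rank v_{E_i'}\le t-1$. As $E_i$ is a flat of rank $t-1$, we get $F'=F$, and then $Z'=Z$.
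\end{proof}

If some $F_i$ is empty and $\Gamma_F\neq\emptyset$, then all $F_i$ are empty, and the corresponding component is $V(I_0)$. For every other non-empty $\Gamma_F$, the tuple $F$ is a pattern. If $F$ is free, then $\Gamma_F$ is a dense open subset of $K^{d\times\ell}$.

We treat the other patterns by duality. Let $N=\ker v\subseteq K^\ell$, and let $\nu_j\in N^*$ be the coordinate functionals. Write $\rho(B)$ for the dimension of the span of the $\nu_j$ with $j\in B$. Then
\[
\rank v_{E_i}=|E_i|-\dim N+\rho(F_i).
\]
So for a pattern $F$ we have $v\in\Gamma_F$ if and only if each $\nu_j$ lies in the span of the others and
\begin{equation}\label{eq:dual}
|F_i|-\rho(F_i)=\ell-t+1-\dim N,\qquad \rho(F_i\setminus\{j\})=\rho(F_i)\quad(i\in[k],\ j\in F_i).
\end{equation}
Here $\dim N\le\ell-t$ because $\rank v\ge t$. If $F$ is not free, then \eqref{eq:dual} forces $\dim N\ge1$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:decomp}]
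Over any field, Lemma~\ref{lem:graded} shows that $I_0$ and $I_F$ are the kernels of the maps
\[
R\longrightarrow (K[v]/\mathfrak q)[a_{ij}:j\notin F_i],\qquad p_{x,(i,j)}\longmapsto a_{ij}v_{x,j},
\]
where $a_{ij}=0$ for $j\in F_i$. For $I_0$ we take all $F_i=\emptyset$ and $\mathfrak q=\I_t(v)$. For $I_F$ we take $\mathfrak q=0$ if $F$ is free and $\mathfrak q=\I_{|T|}(v_T)$ otherwise. In each case $\mathfrak q$ is prime, so the kernel is prime.

By faithful flatness we may now assume that $K$ is algebraically closed. Since $J$ is radical, it remains to identify the components in Lemma~\ref{lem:components}. For $t=\ell$ all patterns are free, and we are done.

Let $t=\ell-1$, let $F$ be a non-free pattern, and let $v\in\Gamma_F$. Then $\dim N=1$. Condition~\eqref{eq:dual} says that $\nu_j=0$ if $F_i=\{j\}$, and that $\nu_j,\nu_{j'}\ne0$ if $F_i=\{j,j'\}$. Moreover, at least two of the $\nu_j$ are non-zero. So $F\in\LL$ and $\rank v_T<|T|$.

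Conversely, let $F\in\LL$ be non-free. A general matrix with $\rank v_T<|T|$ has rank $\ell-1$, because $d\ge\ell-1$, and its kernel vector has support exactly $T$. It therefore lies in $\Gamma_F$. Thus $\Gamma_F$ is dense in $V(\I_{|T|}(v_T))$, and the corresponding component is $V(I_F)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:count}]
First ignore the condition $\bigcap_iF_i=\emptyset$. Fix $S(F)$, of size $m\le\ell-2$. Each $F_i$ is one of $m$ singletons or one of $\binom{\ell-m}2$ pairs, and every singleton occurs. Inclusion--exclusion gives the double sum.

The tuples with a common element are of two kinds. There are $\ell$ constant tuples of singletons, and $\ell(\ell-1)^k-\binom\ell2$ tuples of pairs. We subtract these and add $1$ for $I_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:two}]
Free patterns give (a). For a non-free pattern, $\Gamma_F=\Gamma^1\sqcup\Gamma^2$ according to $\dim N$.

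On $\Gamma^1$ we have $d\ge\rank v=t+1$. By \eqref{eq:dual}, each $F_i$ is a pair on which both functionals vanish, or a triple on which at least two do not vanish. In particular $S=\emptyset$ and $N\subseteq K^T$. As in the proof of Theorem~\ref{thm:decomp}, $\Gamma^1$ is non-empty exactly under the conditions in (b), and it is then dense in $\{\rank v_T<|T|\}$.

On $\Gamma^2$, condition \eqref{eq:dual} says that each $F_i$ is a minimal dependent set of the $\nu_j$. Hence $\nu_j=0$ for $j\in S$, the pairs and triples avoid $S$, and the $\nu_j$ are proportional on each component of $G$. So $\Gamma^2$ lies in the set $Z$ of (c), and the remaining conditions are open in $Z$.

This set $Z$ is irreducible if it is non-empty. Indeed, its kernels are parametrized by one vector in $K^2$ for each component and one scalar for each vertex, subject to an open condition, and the matrices with a given kernel form a $\mathrm{GL}_d$-orbit. For general parameters, the triples are minimal dependent sets exactly when (i) holds. The $\nu_j$ have rank two, with each in the span of the others, exactly when (ii) holds. So $\Gamma^2$ is non-empty exactly under (i) and (ii).

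By semicontinuity of rank, a non-empty $\Gamma^1$ is not contained in $\overline{\Gamma^2}$. A non-empty $\Gamma^2$ lies in $\overline{\Gamma^1}$ if and only if $\Gamma^1\ne\emptyset$ and $v_T$ has dependent columns throughout $\Gamma^2$. The last condition means $\rho([\ell]\setminus T)\le1$ throughout $\Gamma^2$, that is, only one component of $G$ contains an edge. If this holds and $S=\emptyset$ and $d>t$, then (i) and (ii) imply the conditions in (b), so $\Gamma^1\neq\emptyset$. Therefore $\Gamma^2\subseteq\overline{\Gamma^1}$ exactly when (iii) fails. Lemma~\ref{lem:components} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:s}]
Put $r=s-1\ge2$ and $f_i=\det P_{R_i}$, so that $J=J_\Lambda+\la f_1,\dots,f_k\ra$. Let $\mathbb G=\Gr(r,K^\ell)^\ell$, and consider the vector bundle
\[
\mathcal B=\{(U,P): U\in\mathbb G,\ \text{the columns of $P_{C_j}$ lie in $U_j$ for all $j$}\}
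\]
over $\mathbb G$. The projection $\pi\colon\mathcal B\to V(J_\Lambda)$ is proper and surjective. It is an isomorphism over the open set $\Omega$ where all $P_{C_j}$ have rank $r$.

Let $W\subseteq\mathcal B$ be the zero set of $f_1,\dots,f_k$. Its fibre over $U$ is $D_U^k$, where $D_U$ is the zero set of the multilinear form $\det$ on $U_1\times\dots\times U_\ell$.

\textbf{Step 1.} \emph{The locus where the form vanishes.} Put $U_T=\sum_{j\in T}U_j$. By Rado's theorem \cite{Rado}, one can choose independent vectors $u_j\in U_j$ if and only if $\dim U_T\ge|T|$ for all $T$. So the form is zero exactly on the union of the loci $\mathbb G_T=\{\dim U_T<|T|\}$, where necessarily $|T|\ge s$.

After choosing bases of the $U_j$, the locus $\mathbb G_T$ is given by a rank condition on an $\ell\times r|T|$ matrix. Hence it is irreducible of codimension $\kappa(|T|)$. Its preimage $W_T\subseteq W$ has the same properties in $\mathcal B$, and $\pi(W_T)=V_T$.

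At a general point of $\mathbb G_T$ we have
\[
\dim U_{T'}=\min\big(\ell,\ \min(r|T\cap T'|,\,|T|-1)+r|T'\setminus T|\big).
\]
Since $r\ge2$, this is at least $|T'|$ for all $T'\ne T$. So no $W_T$ contains another.

\textbf{Step 2.} \emph{The remaining component.} Every component of $W$ has codimension at most $k$. Outside $\bigcup_T\mathbb G_T$, the fibres $D_U^k$ have codimension exactly $k$. So every component not contained in some $W_T$ dominates $\mathbb G$ and has codimension $k$.

The form is irreducible for general $U$. As this is an open condition, one example suffices. Let $U_j$ contain the standard basis vectors $e_j$ and $e_{j+1}$, with indices modulo $\ell$. On the vectors $x_je_j+y_je_{j+1}$ the form restricts to the irreducible polynomial $\prod_jx_j\pm\prod_jy_j$. Thus the general fibre is irreducible, and there is exactly one dominating component $W_0$.

If $\kappa(|T|)>k$, then $W_T$ is too small to be a component. If $\kappa(|T|)\le k$, then $W_T\ne W_0$ and $\dim W_T\ge\dim W_0$, so $W_T$ is a component. All these components meet $\pi^{-1}(\Omega)$. For $W_T$ this holds because $k\ge r$, and for $W_0$ we also use that $D_U$ projects onto each $U_j$. Their images are therefore the components of $V(J)$. This proves (1), with $V_0=\pi(W_0)$.

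\textbf{Step 3.} \emph{Reducedness.} The function $\kappa$ is concave, and
\[
\kappa(s)=(s-1)^2+(s-1)^2(\ell-s),\qquad\kappa(\ell)=(s-1)^2+(s-2)(\ell-s).
\]
So $\kappa(m)>\kappa(\ell)=(s-2)\ell+1$ for $s\le m<\ell$. By (1), $V(J)$ is irreducible exactly when $k\le(s-2)\ell$. For $k=(s-2)\ell+1$ its components are $V_0$ and $V_{[\ell]}$.

In both cases all components have codimension $k$ in $V(J_\Lambda)$. The ring $R/J_\Lambda$ is a tensor product of determinantal rings, so it is Cohen--Macaulay \cite{BV}. Hence so is $R/J$, and it suffices to prove that $R/J$ is generically reduced. For this we find a point on each component of $W$ at which $df_1,\dots,df_k$ are independent.

On $W_0$, take $U$ general and $k$ points of $D_U$ at which the irreducible form has non-zero gradient.

On $W_{[\ell]}$ we have $k=r\ell-\ell+1$. Choose vectors $n_1,\dots,n_\ell$ that span the hyperplane $x_\ell=0$ and have sum zero. Choose injective $\ell\times r$ matrices $A_j$ whose image lies in this hyperplane and contains $n_j$. The kernel of $A=(A_1,\dots,A_\ell)$ has dimension $k$. The vectors $(b_1,\dots,b_\ell)\in\ker A$ for which $A_1b_1,\dots,A_\ell b_\ell$ span the hyperplane form a non-empty open set. Choose a basis $b^1,\dots,b^k$ of $\ker A$ in this open set, let $U_j$ be the image of $A_j$, and let column $(i,j)$ of $P$ be $A_jb^i_j$.

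Now replace the last row of $A$ by a variable row vector $h$. In the expansion of $f_i$ along the last row, the cofactors give a non-zero relation among the vectors $A_jb_j^i$. This relation is unique up to scale, so all the cofactors equal some $c_i\ne0$. Thus $f_i=c_i\,h(b^i)$. These linear forms in $h$ are independent, which proves (2).
\end{proof}

\section{Further questions}\label{sec:further}

For $s=2$, Theorem~\ref{thm:radical} decides radicality except in two families:
\[
k=3,\ \ 3\le t\le\ell-2,\qquad\text{and}\qquad k=4,\ \ t=3,\ \ \ell\ge5 .
\]
We expect $J$ to be radical in both, but we have not proved this. For $k=3$ it would suffice, by Lemma~\ref{lem:criterion}, to show that every sum $\I_t(v_{E_1})+\I_t(v_{E_2})+\I_t(v_{E_3})$ is radical. Lemma~\ref{lem:square} shows that the same statement for four summands is false.

Lists such as Theorems~\ref{thm:decomp} and~\ref{thm:two} should not be expected for all values of $\ell-t$. Take $t=d=3$, and let the $E_i$ be all the lines of a simple matroid of rank three. Then $\Gamma_F$ is its realization space, so Mn\"ev universality applies; see \cite{CGMM}.

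For $s\ge3$, we do not know when $J$ is radical in the range $k>(s-2)\ell+1$ of Theorem~\ref{thm:s}. That theorem also leaves open the decomposition for $d>\ell$.

\end{document}
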